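\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bfs}{\boldsymbol}
\newcommand{\A}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\cfq}{\overline{\mathbb F}_q}

\begin{document}

\title[Pencils and the Hooley--Katz estimate]{Pencils of linear sections
and the explicit Hooley--Katz estimate for singular complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a projective complete intersection $V$ over $\fq$ of dimension
$r$ whose singular locus has dimension at most $s\le r-2$. We give a
short proof of the explicit form of the estimate
$|V(\fq)|=|\Pp^r(\fq)|+\mathcal O(q^{(r+s+1)/2})$ due to Matera, P\'erez
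and Privitelli, with a smaller constant and under a weaker condition on
$q$. The proof rests on one observation: in a pencil of linear sections
with a nonsingular member, the singular loci of the members partition a
single determinantal variety. The B\'ezout inequality therefore bounds the
number of singular members, and the nonsingular sections over $\fq$ can be
counted one line at a time.
\end{abstract}

\maketitle

\section{Introduction}

We work over a finite field $\fq$ with algebraic closure $\cfq$, and write
$\Pp^n$ and $\A^n$ for projective and affine $n$--space over $\cfq$. The
set of $\fq$--rational points of a variety $V$ is written $V(\fq)$, and we
put $p_r:=|\Pp^r(\fq)|=1+q+\cdots+q^r$.

Throughout, $V\subset\Pp^n$ is an ideal--theoretic complete intersection
over $\fq$ of dimension $r$ and multidegree $\bfs d=(d_1,\ldots,d_{n-r})$,
and
$$\delta:=d_1\cdots d_{n-r},\qquad D:=(d_1-1)+\cdots+(d_{n-r}-1).$$
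A linear variety has exactly $p_r$ rational points, so we assume that
$D\ge1$, and hence $\delta\ge2$. For nonsingular $V$, Deligne
\cite[Th\'eor\`eme 8.1]{De74} proved
\begin{equation}\label{eq:Deligne}
\big||V(\fq)|-p_r\big|\le b_r'(n,\bfs d)\,q^{\frac r2},
\end{equation}
the primitive Betti number $b_r'(n,\bfs d)$ depending only on $n$ and
$\bfs d$.

Suppose from now on that the singular locus of $V$ has dimension at most
$s$, where $0\le s\le r-2$, and abbreviate $b':=b'_{r-s-1}(n-s-1,\bfs d)$.
Hooley and Katz \cite{Ho91} showed that
$|V(\fq)|=p_r+\mathcal O(q^{(r+s+1)/2})$. Using $\ell$--adic cohomology,
Ghorpade and Lachaud \cite[Theorem 6.1]{GhLa02} made this explicit:
\begin{equation}\label{eq:GL}
\big||V(\fq)|-p_r\big|\le b'q^{\frac{r+s+1}2}
+9\cdot2^{n-r}\big((n-r)\max_id_i+3\big)^{n+1}q^{\frac{r+s}2}.
\end{equation}
The bounds for Betti numbers behind the last constant have since been
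sharpened by Wan and Zhang \cite{WaZh25}, by means of perverse sheaves.
Matera, P\'erez and Privitelli \cite[Theorem 1.2]{MPP16} used classical
projective geometry and \eqref{eq:Deligne} instead. They proved that, for
$q>2(s+1)D^{r-s-1}(D+r-s)\delta$,
\begin{equation}\label{eq:MPP}
\big||V(\fq)|-p_r\big|\le\big(b'+2\sqrt\delta+1\big)\,q^{\frac{r+s+1}2}.
\end{equation}

Our purpose is to give a simpler proof of \eqref{eq:MPP}. We keep the plan
of \cite{MPP16}, which goes back to \cite{Ho91}: cut $V$ by $s+1$
hyperplanes, apply \eqref{eq:Deligne} to the nonsingular sections, and
compare these with $V$ through a second moment. The difficulty is to show
that many sections over $\fq$ are nonsingular. In \cite{MPP16} this is done
by constructing a polynomial that vanishes on the singular ones. The
argument involves three incidence varieties, generic combinations of
minors, a multivariate resultant and its degrees, and a bound for the zeros
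of multihomogeneous polynomials.

We do without such a polynomial. We show directly from the B\'ezout
inequality that \emph{every} pencil of sections with a nonsingular member
has at most $D^{r-s}\delta$ singular members (Lemma \ref{lem:pencil}).
Moving one hyperplane at a time then gives the following effective Bertini
theorem (see Theorem \ref{th:count}).

\begin{theorem}\label{th:Bertini intro}
If $q>D^{r-s}\delta$, then a proportion at least
$(1-D^{r-s}\delta/q)^{s+1}$ of the $(s+1)$--tuples of linear forms over
$\fq$ cut out on $V$ a nonsingular complete intersection of dimension
$r-s-1$.
\end{theorem}

The same count, with $D^{r-s-1}(D+r-s)\delta$ in place of $D^{r-s}\delta$,
is \cite[Lemma 4.1]{MPP16}. Conditions on $q$ ensuring the existence of a
nonsingular section were given by Ballico \cite{Ba03}, by Cafure, Matera
and Privitelli \cite{CMP15}, and by Asgarli, Duan and Lai \cite{ADL20},
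whose threshold for nonsingular hypersurfaces is essentially
$D^{r-s}\delta$. One could also count sections with the discriminant of
complete intersections, whose degrees Benoist \cite{Be12} computed by toric
geometry and projective duality.

Locating the singular members of a pencil on a polar variety is a classical
idea. The closest use of it is in \cite{CMP15}, where the minors of Lemma
\ref{lem:pencil} and the number $D^{r-s}\delta$ already occur. There the
polar variety must have the expected dimension, and this genericity
condition has to be made effective in its turn. We count irreducible
components of whatever dimension, so no such condition arises.

From Theorem \ref{th:Bertini intro} and the Cauchy--Schwarz inequality we
deduce our main result (see Theorem \ref{th:estimate}).

\begin{theorem}\label{th:estimate intro}
If $q\ge2(s+1)D^{r-s}\delta$, then
$$\big||V(\fq)|-p_r\big|
\le b'q^{\frac{r+s+1}2}+2\delta\sqrt{(s+1)D^{r-s}}\;q^{\frac{r+s}2}
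\le\big(b'+\sqrt{2\delta}\,\big)\,q^{\frac{r+s+1}2}.$$
\end{theorem}

As $D^{r-s}<D^{r-s-1}(D+r-s)$ and $\sqrt{2\delta}<2\sqrt\delta+1$, this
contains \eqref{eq:MPP} in its whole range, in every characteristic. The
first inequality also has the same leading term as \eqref{eq:GL}, with a
second constant in which $n$ does not appear. Unlike \eqref{eq:GL}, it
requires a lower bound on $q$.

Section \ref{sec:prelim} lists the standard facts that we need. Theorem
\ref{th:Bertini intro} is proved in Section \ref{sec:sections} and Theorem
\ref{th:estimate intro} in Section \ref{sec:estimates}. Each of these two
sections ends with a short complement, not needed for either theorem, which
recovers a further result of \cite{MPP16}: the hypersurface form of the
Bertini theorem, and an estimate for normal complete intersections valid
for all $q$.

\section{Notation and preliminary results}\label{sec:prelim}

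Varieties may be reducible, and irreducible components are taken over
$\cfq$. We use the basic theorems on the dimension of intersections and of
fibers, and the fact that the image of a projective variety is closed
\cite[\S\S I.5--I.6]{Sh94}. For $a\in\A^{n+1}$ and a point $x\in\Pp^n$ with
chosen homogeneous coordinates, we write $a\cdot x:=a_0x_0+\cdots+a_nx_n$
and $x^\perp:=\{a\in\A^{n+1}:a\cdot x=0\}$.

\subsection{Degree}
The degree of a variety is the sum of the degrees of all its irreducible
components. With this convention the B\'ezout inequality
$\deg(W\cap W')\le\deg W\cdot\deg W'$ holds (see \cite{He83} or
\cite[Example 8.3.1]{Fu84}). The next consequence of it is well known;
compare \cite[Proposition 2.3]{HeSc82}.

\begin{lemma}\label{lem:Bezout}
Let $W\subset\Pp^n$ be a variety of dimension at most $m$, and let $Z$ be
the set of common zeros in $W$ of a family of forms of degree $D\ge1$. Then
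$Z$ has at most $D^m\deg W$ irreducible components.
\end{lemma}

\begin{proof}
We use induction on $m$, and may assume that $W$ is irreducible. The claim
is clear if $Z=W$ or $Z=\emptyset$, which covers $m=0$. Otherwise some form
$G$ of the family does not vanish identically on $W$. Then $W\cap\{G=0\}$
contains $Z$ and has dimension at most $m-1$ and degree at most $D\deg W$,
so the inductive hypothesis applies to it.
\end{proof}

\subsection{Complete intersections and their rational points}
Fix forms $F_1,\ldots,F_{n-r}$ in $\fq[X_0,\ldots,X_n]$, of degrees
$d_1,\ldots,d_{n-r}$, that generate the ideal of $V$. The variety $V$ has
pure dimension $r$ and degree $\delta$. By the Jacobian criterion, $x\in V$
is nonsingular exactly when the gradients $\nabla F_j(x)$ are linearly
independent. Euler's identity $\nabla F_j(x)\cdot x=d_jF_j(x)$ gives
\begin{equation}\label{eq:Euler}
\nabla F_j(x)\in x^\perp\qquad(x\in V,\ 1\le j\le n-r).
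\end{equation}
We shall also use the elementary bound \cite[Proposition 12.1]{GhLa02}
\begin{equation}\label{eq:trivial}
|V(\fq)|\le\delta p_r.
\end{equation}

\section{On the number of nonsingular linear sections}\label{sec:sections}

Put $e:=D^{r-s}\delta$. To a tuple
$\bfs\gamma=(\gamma_0,\ldots,\gamma_s)\in(\A^{n+1})^{s+1}$ we attach the
linear variety
$\mathcal L_{\bfs\gamma}:=\{\gamma_0\cdot x=\cdots=\gamma_s\cdot x=0\}
\subset\Pp^n$ and the closed set
$$S(\bfs\gamma):=\{x\in V\cap\mathcal L_{\bfs\gamma}:
\nabla F_1(x),\ldots,\nabla F_{n-r}(x),\gamma_0,\ldots,\gamma_s
\text{ are linearly dependent}\}.$$
We call $\bfs\gamma$ \emph{good} if $S(\bfs\gamma)=\emptyset$, and
\emph{bad} otherwise. Permuting the $\gamma_i$, or multiplying them by
nonzero scalars, does not affect this property.

Let $\bfs\gamma$ be good. Since $r>s$, the set
$V\cap\mathcal L_{\bfs\gamma}$ is nonempty, so the $\gamma_i$ are
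independent and $\mathcal L_{\bfs\gamma}\cong\Pp^{n-s-1}$. By the Jacobian
criterion, $V\cap\mathcal L_{\bfs\gamma}$ is a nonsingular complete
intersection in $\mathcal L_{\bfs\gamma}$ of pure dimension $r-s-1$ and
multidegree $\bfs d$. Our task is thus to count good tuples over $\fq$.

We start from the classical Bertini theorem, whose usual proof we recall.

\begin{lemma}\label{lem:exists}
There is a good tuple over $\cfq$.
\end{lemma}

\begin{proof}
For $x\in V$, the tuples with $x\in\mathcal L_{\bfs\gamma}$ form the space
$(x^\perp)^{s+1}$, of dimension $l:=n(s+1)$. If $x$ is nonsingular, then
$x\in S(\bfs\gamma)$ means in addition that the $s+1$ vectors $\gamma_i$
become dependent in the $r$--dimensional space
$x^\perp/\langle\nabla F_1(x),\ldots,\nabla F_{n-r}(x)\rangle$, a condition
of codimension $r-s$. So the pairs $(x,\bfs\gamma)$ with
$x\in S(\bfs\gamma)$ form a set of dimension at most $s+l$, over the
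singular and the nonsingular locus alike. This set cannot project onto
$(\A^{n+1})^{s+1}$, which has dimension $s+l+1$.
\end{proof}

By a \emph{pencil} we mean a family of tuples, indexed by $(u:v)\in\Pp^1$,
in which one vector is $\gamma_i=ua+vb$ and the others are fixed. Here
$a,b\in\A^{n+1}$ are arbitrary, and members are counted by their index. The
following lemma is the main step.

\begin{lemma}\label{lem:pencil}
A pencil with a good member has at most $e$ bad members.
\end{lemma}

\begin{proof}
We may assume that $i=0$ and, changing coordinates on $\Pp^1$, that
$(b,\gamma_1,\ldots,\gamma_s)$ is good. The other members give the sets
$S_t:=S(a+tb,\gamma_1,\ldots,\gamma_s)$, $t\in\cfq$. The bad indices form
the projection of a closed subset of $\Pp^n\times\Pp^1$, hence a proper
closed subset of $\Pp^1$. So only finitely many $S_t$ are nonempty.

Let $W:=V\cap\{\gamma_1\cdot x=\cdots=\gamma_s\cdot x=0\}$. Then
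$\deg W\le\delta$, and $\dim W\le r-s$ because the hyperplane section
$W\cap\{b\cdot x=0\}$ has dimension $r-s-1$. For $x\in W$, let $M(x)$ be
the list of vectors
$\nabla F_1(x),\ldots,\nabla F_{n-r}(x),\gamma_1,\ldots,\gamma_s$. By
\eqref{eq:Euler} they all lie in $x^\perp$. Set
$$Z:=\{x\in W: M(x),a,b\text{ are linearly dependent}\}.$$
Clearly every $S_t$ is contained in $Z$. We claim that each $x\in Z$ lies
in exactly one $S_t$.

Suppose that $b\cdot x\ne0$. Then exactly one $t$ satisfies
$(a+tb)\cdot x=0$. For this $t$, take a nontrivial relation among
$M(x),a+tb,b$. All these vectors except $b$ lie in $x^\perp$, so the
coefficient of $b$ is zero. Hence $x\in S_t$.

Suppose that $b\cdot x=0$. Then $M(x),b$ are independent, because
$(b,\gamma_1,\ldots,\gamma_s)$ is good, and $a$ lies in their span, because
$x\in Z$. So $M(x),a+tb$ are dependent for exactly one $t$. For this $t$ we
have $a+tb\in\langle M(x)\rangle\subset x^\perp$. Hence $x\in S_t$.

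Thus the nonempty $S_t$ partition $Z$ into finitely many closed sets, and
each of them is a union of irreducible components of $Z$. Now $Z$ is cut
out on $W$ by the maximal minors of the matrix with rows $M(X),a,b$, which
are forms of degree $D$. By Lemma \ref{lem:Bezout}, it has at most
$D^{r-s}\delta=e$ components.
\end{proof}

We can now prove Theorem \ref{th:Bertini intro}. The argument imitates the
proof of the Schwartz--Zippel lemma, with Lemma \ref{lem:pencil} in place
of the bound for the roots of a univariate polynomial.

\begin{theorem}\label{th:count}
If $q>e$, then $(\fq^{n+1})^{s+1}$ contains at least
$\big((q-e)q^n\big)^{s+1}$ good tuples.
\end{theorem}

\begin{proof}
Take a good tuple over $\cfq$, by Lemma \ref{lem:exists}. Varying a single
coordinate of a single $\gamma_i$ moves the tuple in a pencil, namely that
of $\gamma_i$ and a unit vector. As $q>e$, Lemma \ref{lem:pencil} lets us
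give this coordinate a value in $\fq$ while keeping the tuple good. Doing
so for every coordinate, we obtain a good tuple over $\fq$.

Now let $\bfs\gamma$ be any good tuple over $\fq$, and fix $i$. The space
$\fq^{n+1}$ is the disjoint union of $q^n$ lines
$\{a+t\gamma_i:t\in\fq\}$. The pencil $ua+v\gamma_i$ has the good member
$\bfs\gamma$, so each line contains at least $q-e$ vectors that can replace
$\gamma_i$ without making the tuple bad. Starting from one good tuple, we
replace $\gamma_0,\ldots,\gamma_s$ in turn. There are at least $(q-e)q^n$
choices at each step, and different sequences of choices end in different
good tuples.
\end{proof}

\subsection{A hypersurface containing the bad tuples}
The Bertini theorem of \cite[Theorem 1.1]{MPP16} asserts that the singular
sections lie on a hypersurface of $(\Pp^n)^{s+1}$ of bounded multidegree.
We do not need it, but we note that it too has a short proof. The resultant
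below is the one used in \cite{MPP16}. The only change is that the minors
are combined on a single good section, which makes the study of incidence
varieties unnecessary.

Recall that the resultant of $n+1$ forms in $X_0,\ldots,X_n$ of positive
degrees is a polynomial in their coefficients that vanishes exactly when
they have a common zero in $\Pp^n$. It is homogeneous in the coefficients
of each form, of degree the product of the degrees of the other forms (see
\cite{Jo91} or \cite[Chapter 3]{CLO98}).

\begin{proposition}
There is a nonzero polynomial $R$ on $(\A^{n+1})^{s+1}$, homogeneous of
degree $D^{r-s-1}(D+r-s)\delta$ in each $\gamma_i$, that vanishes at every
bad tuple.
\end{proposition}

\begin{proof}
The maximal minors of the matrix with rows
$\nabla F_1(X),\ldots,\nabla F_{n-r}(X)$, $\gamma_0,\ldots,\gamma_s$ have
degree $D$ in $X$ and are linear in each $\gamma_i$. At a good tuple
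$\bfs\gamma^*$ they have no common zero on
$V\cap\mathcal L_{\bfs\gamma^*}$, which has dimension $r-s-1$. Choose
$\cfq$--linear combinations $\Delta_1,\ldots,\Delta_{r-s}$ of them
successively, so that $\Delta_j(\bfs\gamma^*,X)$ vanishes identically on no
component of the set cut out on $V\cap\mathcal L_{\bfs\gamma^*}$ by the
previous ones. The dimension drops at each step, so the last set is empty.
Hence
$$R(\bfs\gamma):=\operatorname{Res}_X\big(F_1,\ldots,F_{n-r},
\gamma_0\cdot X,\ldots,\gamma_s\cdot X,
\Delta_1(\bfs\gamma,X),\ldots,\Delta_{r-s}(\bfs\gamma,X)\big)$$
is nonzero at $\bfs\gamma^*$. It vanishes at a bad tuple $\bfs\gamma$,
since all $n+1$ forms vanish on $S(\bfs\gamma)$. To its degree in
$\gamma_i$, the form $\gamma_i\cdot X$ contributes $D^{r-s}\delta$ and each
$\Delta_j$ contributes $D^{r-s-1}\delta$.
\end{proof}

\section{Estimates for the number of rational points}\label{sec:estimates}

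Put $N:=|V(\fq)|$. Choose $\bfs\gamma\in(\fq^{n+1})^{s+1}$ uniformly at
random, and let
$$Y:=q^{s+1}\,|(V\cap\mathcal L_{\bfs\gamma})(\fq)|.$$
The variance of $Y$ is the second moment computed in
\cite[Lemma 4.2]{MPP16}, following \cite{Ho91}. Slavov \cite{Sl17} uses the
same device, after Tao, for Lang--Weil bounds. Where \cite{MPP16} selects
one typical nonsingular section, we average over all of them.

\begin{lemma}\label{lem:moment}
Suppose that $\bfs\gamma$ is bad with probability $\beta<1$, and let
$\overline Y$ be the average of $Y$ over the good tuples. Then
$$|\overline Y-N|^2\le\frac\beta{1-\beta}\,Nq^{s+1}.$$
\end{lemma}

\begin{proof}
The $N$ events $x\in\mathcal L_{\bfs\gamma}$, for $x\in V(\fq)$, have
probability $q^{-s-1}$. They are pairwise independent, because distinct
projective points have linearly independent coordinate vectors. So $Y$ has
mean $N$ and variance $N(q^{s+1}-1)$. The indicator function $\chi$ of the
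good tuples has mean $1-\beta$ and variance $\beta(1-\beta)$. By the
Cauchy--Schwarz inequality,
$$(1-\beta)\,|\overline Y-N|=\big|\E[(Y-N)\chi]\big|
=\big|\E[(Y-N)(\chi-\E\chi)]\big|
\le\sqrt{Nq^{s+1}\beta(1-\beta)},$$
which is the assertion.
\end{proof}

It remains to insert Deligne's estimate. Since $e=D^{r-s}\delta$, the
following statement is Theorem \ref{th:estimate intro}.

\begin{theorem}\label{th:estimate}
If $q\ge2(s+1)e$, then
$$|N-p_r|\le b'q^{\frac{r+s+1}2}+2\sqrt{(s+1)e\delta}\;q^{\frac{r+s}2}
\le\big(b'+\sqrt{2\delta}\,\big)\,q^{\frac{r+s+1}2}.$$
\end{theorem}

\begin{proof}
Theorem \ref{th:count} gives
$\beta\le1-(1-e/q)^{s+1}\le(s+1)e/q\le\frac12$. Also $q\ge2\delta\ge4$, so
$p_j\le\frac43q^j$ for all $j$. From $p_r=q^{s+1}p_{r-s-1}+p_s$ we get
$$|N-p_r|\le\big|\overline Y-q^{s+1}p_{r-s-1}\big|+|\overline Y-N|+p_s.$$
Applying \eqref{eq:Deligne} to every good section and averaging, we bound
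the first term by $q^{s+1}b'q^{(r-s-1)/2}=b'q^{(r+s+1)/2}$. For the second,
Lemma \ref{lem:moment} and \eqref{eq:trivial} give
$$|\overline Y-N|
\le\Big(\frac{2(s+1)e}q\cdot\frac43\,\delta q^r\cdot q^{s+1}\Big)^{1/2}
\le\frac53\sqrt{(s+1)e\delta}\;q^{\frac{r+s}2}.$$
For the third, $p_s\le\frac13q^{s+1}\le\frac13q^{(r+s)/2}$, because
$r\ge s+2$. Adding these bounds proves the first inequality. The second
follows from $4(s+1)e\le2q$.
\end{proof}

\subsection{Normal complete intersections}
If $V$ is normal and $r\ge2$, we may take $s=r-2$. The good sections are
then curves, and $b'=(D-2)\delta+2$ is twice their genus. For
$q\ge2(r-1)D^2\delta$, Theorem \ref{th:estimate} reads
$$\big||V(\fq)|-p_r\big|
\le\big((D-2)\delta+2\big)q^{r-\frac12}+2\sqrt{r-1}\,D\delta\,q^{r-1}.$$
The estimate of \cite[Corollary 8.3]{CMP15} holds for all $q$. It has the
same first term, and $14D^2\delta^2q^{r-1}$ as second term. Treating small
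$q$ as in \cite[\S4.1]{MPP16}, we also recover the unconditional estimate
given there, whose constant is $3\sqrt r\,(D+1)\delta^{3/2}$.

\begin{corollary}
If $V$ is normal and $r\ge2$, then for every $q$,
$$\big||V(\fq)|-p_r\big|\le3\sqrt{r-1}\,D\,\delta^{3/2}q^{r-\frac12}.$$
\end{corollary}

\begin{proof}
If $q\ge2(r-1)D^2\delta$, apply Theorem \ref{th:estimate} and note that
$b'+\sqrt{2\delta}\le D\delta$, as $\delta\ge2$. Otherwise
\eqref{eq:trivial} gives
$|N-p_r|\le\delta p_r\le2\delta q^r
\le2\sqrt{2(r-1)}\,D\,\delta^{3/2}q^{r-1/2}$.
\end{proof}

\end{document}
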